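\documentclass[preprint,letterpaper,eqsecnum]{revtex4}
\usepackage{amssymb,amsmath}

\begin{document}

\title{Ratchet effect in inhomogeneous inertial systems: the largest current under a square-wave drive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The underdamped motion of a Brownian particle in a sinusoidal potential, with a phase-shifted sinusoidal friction of mean $\gamma_0$ and a symmetric square-wave forcing of amplitude $F_0<1$, is studied analytically. At weak friction the steady-state current is proved to be at most $[1+o(1)]F_0/2\gamma_0$, for all periods and temperatures. For $F_0>2/\sqrt{\pi^2+4}\approx0.537$ this bound is attained, however small the nonzero frictional asymmetry may be. It is attained at low positive temperature, in either direction according to the period of the forcing. The particle then runs during one half of the period and rests during the other. The current is quantized up to an error exponentially small in the inverse temperature, the diffusion coefficient is exponentially small, and the Stokes efficiency approaches $1/2$. Against a suitable load the same motion converts more than $64\%$ of the input energy into work.
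\end{abstract}

\maketitle

\section{Introduction}

Damped motion in a periodic potential describes adatoms on surfaces, ions in crystals and the phase of a Josephson junction \cite{risken}. When such a system is rocked by a force of zero mean it can carry a net current, provided that some ingredient distinguishes left from right \cite{reim}. Usually this is the shape of the potential. Inertial ratchets of that kind have been studied numerically in great detail. They rectify well at low damping and low temperature \cite{march}, and Stokes efficiencies of about $0.75$ have been found \cite{kostur}.

The symmetry can also be broken by the friction alone. Saikia and Mahato \cite{source} considered a sinusoidal potential, a sinusoidal friction shifted from it by a phase $\phi$, and a symmetric square-wave forcing. Their simulations, at mean friction $\gamma_0=0.035$ and temperature $T=0.4$, showed a small ratchet current. It came with a diffusion coefficient as large as $800$ and a Stokes efficiency of order $10^{-5}$, and it could not sustain an appreciable load.

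Later work on this underdamped model has also been numerical. With a sinusoidal drive and no noise, phase-locked transport by one well per period was found, together with current reversals and a sensitive dependence on initial conditions \cite{determ}. At $T=0.4$ the current was seen to fall when the friction is made small \cite{saikia}. A study under load found very small thermodynamic efficiencies and attributed them to friction being a weak agent of symmetry breaking \cite{khark}. Analytical results are available for the overdamped, adiabatically driven model \cite{dan}, and for the switching and retrapping currents of Josephson junctions with asymmetric dissipation \cite{steiner}. We know of no earlier proof that the model of Ref.~\cite{source} carries a current, nor of a determination of how large the current can be.

In the present work we prove that the current exists and find its largest value at weak friction. Let $\bar v$ be the current, $\tau$ the period and $\lambda$ the relative modulation of the friction. For $2/\sqrt{\pi^2+4}<F_0<1$,
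\begin{equation}
\lim_{\gamma_0\to0}\gamma_0\sup_{\tau,T>0}\bar v
=-\lim_{\gamma_0\to0}\gamma_0\inf_{\tau,T>0}\bar v
=\begin{cases}F_0/2,&\lambda\sin\phi\ne0,\\ 0,&\lambda\sin\phi=0.\end{cases}
\label{main}
\end{equation}
Thus the optimal current diverges as the friction is removed. To leading order it equals that of an ideal half-wave rectifier and does not depend on the size of the asymmetry.

The mechanism is as follows. A reversal of the force throws a resting particle out of its well. The next reversal captures it again if its position lies in a window of width of order $\gamma_0$, and this can be arranged by the choice of $\tau$. The running speeds in the two directions differ slightly, so it can be arranged for one direction only. The main task is to show that weak noise prefers this cycle to every other motion.

Several of the ingredients are familiar. Phase-sensitive capture at a separatrix is classical \cite{neish} and appears in the retrapping of Josephson junctions \cite{gold}. Phase locking and its stability against noise are reviewed in Ref.~\cite{kautz}. The selection of one direction of transport by weak noise was observed numerically in Ref.~\cite{caru}, and the comparison of actions that we use is the method of Freidlin and Wentzell \cite{fw}. What is new is a global estimate of the map induced by a reversal, which lets us make that comparison without knowing the other attractors, and the matching upper bound.

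Section II describes the model. Section III contains the results and their proofs, and Sec.~IV discusses their scope.

\section{The model}

We use the dimensionless units of Ref.~\cite{source}. The potential is $-\sin x$ and the friction is $\gamma_0g(x)$, where $g(x)=1-\lambda\sin(x+\phi)$ and $0\le\lambda<1$. The Langevin equation is
\begin{equation}
dx=v\,dt,\qquad dv=[\cos x+F(t)-\gamma_0g(x)v]\,dt+\sqrt{2\gamma_0g(x)T}\,dW,
\label{lang}
\end{equation}
with $W$ a Wiener process. We allow for a load $F_L\ge0$, so that
\[
F(t)=\begin{cases}\phantom{-}a=F_0-F_L,& n\tau\le t<(n+\frac12)\tau,\\
-b=-F_0-F_L,&(n+\frac12)\tau\le t<(n+1)\tau.\end{cases}
\]
The model of Ref.~\cite{source} has $F_L=0$.

On the cylinder $(x\bmod2\pi,v)$ the process is hypoelliptic and controllable, and the even powers of $v$ are Lyapunov functions. By the standard argument \cite{msh} it has, for $T>0$, a unique $\tau$-periodic steady state, which has finite moments and is reached from every initial condition. We write $\langle\cdot\rangle$ for the average over this state and over one period. The current, the diffusion coefficient, and the Stokes and thermodynamic efficiencies are
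\[
\bar v=\langle v\rangle,\qquad D=\lim_{t\to\infty}\frac{{\rm Var}\,x(t)}{2t},\qquad
\eta_S=\frac{\bar v^2}{|\langle v^2\rangle-T|},\qquad
\eta=\frac{F_L\bar v}{\langle(F+F_L)v\rangle}.
\]

The reflection $(x,v)\to(\pi-x,-v)$, combined with a time shift by $\tau/2$, replaces $(a,b,\phi)$ by $(b,a,-\phi)$ and reverses the current. It converts statements about rightward motion into statements about leftward motion. It also shows that $\bar v=0$ when $F_L=0$ and $\lambda\sin\phi=0$.

In the proofs we write $\epsilon$ for $\gamma_0$. With $G(x)=\lambda\cos(x+\phi)$, the shifted velocity $P=v+\epsilon G(x)$ obeys
\begin{equation}
dP=[\cos x+F(t)-\epsilon v]\,dt+\sqrt{2\epsilon gT}\,dW .
\label{P}
\end{equation}
In the variables $(x,P)$ all coefficients are globally Lipschitz. The letters $c,C$ denote positive constants that may depend on $a,b,\lambda,\phi$ but not on $\epsilon,\tau,T$. A constant $C_\epsilon$ may also depend on $\epsilon$.

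\section{Analytical results}

\subsection{The ratchet current}

\noindent{\bf Theorem 1.} {\it Let $F_L=0$, $0<F_0\le1$ and $\gamma_0\le1$. For all $\tau,T>0$,}
\begin{equation}
\gamma_0|\bar v|\le F_0/2+C\gamma_0^{1/16}.
\end{equation}

To state the converse, define
\[
\Lambda(a,b)=a(\pi+\arccos a-\arccos b)-\sqrt{1-a^2}-\sqrt{1-b^2}.
\]
As we shall see, $\Lambda(a,b)>0$ means that a switch of the force from $-b$ to $a$ ejects a frictionless particle from the bottom of its well.

\medskip
\noindent{\bf Theorem 2.} {\it Let $0<a\le b<1$, $\Lambda(a,b)>0$ and $\Lambda(b,a)>0$. Suppose either that $F_L=0$ and $\lambda\sin\phi\ne0$, or that $b/a$ is irrational. Then for every sufficiently small $\gamma_0$ there is an unbounded open set of periods with the following property. For each $\tau$ in the set there are an integer $N$ and numbers $\kappa,T_0>0$ such that, for $0<T<T_0$,}
\begin{gather}
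\Big|\bar v-\frac{2\pi N}{\tau}\Big|\le e^{-\kappa/T},\qquad
\Big|\frac{2\pi N}{\tau}-\frac{a}{2\gamma_0}\Big|\le C\gamma_0,\label{cur}\\
D\le e^{-\kappa/T},\label{dif}\\
|\eta_S-1/2|+|\eta-F_L/F_0|\le C\gamma_0^2.\label{eff}
\end{gather}

Without load the condition on $\Lambda$ reads $F_0>2/\sqrt{\pi^2+4}$. Applying Theorem 2 to $-\phi$ and reflecting gives a second set of periods, on which $\bar v\approx-F_0/2\gamma_0$. The two theorems therefore give Eq.~(\ref{main}). They also show that the number of current reversals as a function of $\tau$ exceeds any given number once $T$ is low enough.

We prove Theorem 1 here and Theorem 2 in the remaining subsections. It\^o's formula for a primitive of a bounded smooth function $\chi(P)$, averaged over a period, gives
\begin{equation}
\epsilon\langle v\chi\rangle=\langle F\chi\rangle+\langle\chi\cos x\rangle+\epsilon T\langle g\chi'\rangle .
\label{bal}
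\end{equation}
Let $\chi(P)=\chi_1(P/M)$ with $M\ge1$. Here $\chi_1$ is a fixed smooth function with values in $[0,1]$, which vanishes on $[-1,1]$ and is constant on each of $(-\infty,-2]$ and $[2,\infty)$. Put $k=\chi/P$. It\^o's formula for $k(P)\sin x$ gives
\begin{align}
\langle\chi\cos x\rangle&=\epsilon\langle Gk\cos x\rangle
-\big\langle[(\cos x+F-\epsilon v)k'+\epsilon gTk'']\sin x\big\rangle\nonumber\\
&=O(M^{-2}+\epsilon M^{-1}+\epsilon TM^{-3}).
\label{fast}
\end{align}

For $T\le\epsilon^{-3/2}$, take $\chi_1=0$ on $(-\infty,1]$ and $\chi_1=1$ on $[2,\infty)$. Then $v\le v\chi+2M+1$. Also $\langle F\chi\rangle\le F_0/2$, because $F$ is positive for half of the time. With $M=\epsilon^{-1/3}+\sqrt T$ we obtain
\[
\epsilon\bar v\le F_0/2+C(\epsilon M+M^{-2}+\epsilon T/M)\le F_0/2+C\epsilon^{1/4}.
\]
The reflection gives the same bound for $-\bar v$.

For $T>\epsilon^{-3/2}$, put $Q=\epsilon T>\epsilon^{-1/2}$. The energy balance $\epsilon\langle gv^2\rangle=\epsilon T\langle g\rangle+\langle Fv\rangle$ implies $\langle|v|\rangle\le C(\sqrt T+1/\epsilon)$. Equation (\ref{bal}) with $\chi=\tanh(P/M)$ then shows that the event $|P|\le2M$ has mean probability at most $CMQ^{-1/2}$. With $\chi=1$ the same equation gives $\epsilon\bar v=\langle\cos x\rangle$. Now use Eq.~(\ref{fast}) with $\chi_1=1$ outside $(-2,2)$ and $M=Q^{3/8}$. This yields $\epsilon|\bar v|\le CQ^{-1/8}\le C\epsilon^{1/16}$ and proves Theorem 1.

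\subsection{The running state}

In this subsection and the next, $T=0$, $\epsilon$ is small, and $a,b$ are any numbers in $(0,1)$. For the constant force $a$ put
\[
f(x)=a+\cos x,\qquad U(x)=-\sin x-ax,\qquad m=\arccos(-a),\qquad s=2\pi-m .
\]
The well bottom $m$ is a stable focus. It lies between the saddles $-m$ and $s$, and $U(-m)>U(s)>U(m)$.

\medskip
\noindent{\bf Lemma 1.} {\it There is an attracting running orbit $v=r(x)=a/\epsilon+O(\epsilon)$, with $r$ periodic. Every orbit tends to it, to a well bottom or to a saddle, and both unstable branches of a saddle tend to attractors. If $\Omega$ is the mean speed of the running orbit, its basin carries a smooth phase $\Theta$ (mod $2\pi$) with $\dot\Theta=\Omega$. Near the orbit,}
\begin{equation}
c/\epsilon\le\partial_v\Theta\le C/\epsilon .
\label{resp}
\end{equation}
{\it For $a=b$ the rightward and leftward mean speeds satisfy}
\begin{equation}
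\Omega_--\Omega_+=\epsilon^3a^{-2}\lambda\sin\phi+O(\epsilon^5).
\label{split}
\end{equation}

{\it Proof.} With $r=\rho/\epsilon$ and $\mu=\epsilon^2$, the orbit equation is $\rho'=\mu(f/\rho-g)$. The function $[\rho(2\pi)-\rho(0)]/\mu$ is analytic in $(\rho(0),\mu)$ and equals $2\pi[a/\rho(0)-1]$ at $\mu=0$. The implicit function theorem gives a periodic solution $\rho=a+\mu\rho_1+\mu^2\rho_2+\cdots$.

The flow has divergence $-\epsilon g<0$, so this orbit attracts exponentially. There is no other periodic orbit and no homoclinic loop, since either would bound an invariant region of finite area, alone or together with the running orbit. The Poincar\'e--Bendixson theorem gives the stated alternatives.

The function $\Theta$ is the asymptotic phase \cite{guck}. If the orbit through $(x_0,v_0)$ has speed $w(x)>0$ for all $x\ge x_0$, then
\begin{equation}
\Theta=\Omega\int_0^{x_0}\frac{dx}{r}-\Omega\int_{x_0}^\infty\Big(\frac1w-\frac1r\Big)dx .
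\label{phase}
\end{equation}
The kinetic energy $E=w^2/2$ obeys $E'=f-\epsilon gw$. Its derivative with respect to its initial value is therefore $J(x)=\exp(-\epsilon\int_{x_0}^xg/w)$, and $\partial_v\Theta=\Omega v_0\int_{x_0}^\infty Jw^{-3}dx$. On the running orbit $\Omega$ and $w$ are of order $\epsilon^{-1}$ and $\int J\,dx$ is of order $\epsilon^{-2}$. This gives Eq.~(\ref{resp}).

The first two orders of the expansion are
\[
\rho_1=A_1\sin x+A_2\cos x-\frac{A_2}{2a},\qquad \rho_2'=-\frac{f\rho_1}{a^2},
\]
with $A_1=1/a+\lambda\sin\phi$ and $A_2=-\lambda\cos\phi$. The constant in $\rho_1$ is fixed by the periodicity of $\rho_2$. Denote the mean over $x$ by an overline. Then $\overline{\rho_1\cos x}=A_2/2$ and $\overline{\rho_1^2\cos x}=-A_2^2/2a$, and an integration by parts gives $\overline{\rho_2\cos x}=A_1/2a$. Since $\overline{f/\rho}=1$ and $\overline{1/\rho}=1/\epsilon\Omega$,
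\[
\frac{a}{\epsilon\Omega}=1-\overline{\rho^{-1}\cos x}
=1+\frac{\mu A_2}{2a^2}+\frac{\mu^2}{2a^3}\Big(A_1+\frac{A_2^2}{a}\Big)+O(\mu^3).
\]
Only $A_1$ changes under $\phi\to-\phi$, and Eq.~(\ref{split}) follows. $\square$

\subsection{The transient after a reversal of the force}

Suppose that the particle is on the leftward running orbit of the force $-b$, with speed $r_-(x)$ and phase $\theta$, when the force is switched to $a$.

\medskip
\noindent{\bf Lemma 2.} {\it The circle of phases consists of two open arcs $\mathcal W$ and $\mathcal R$ and their two endpoints, with lengths $|\mathcal W|\ge c\epsilon$ and $|\mathcal R|\ge c$. For $\theta\in\mathcal W$ the particle tends to a well bottom. For $\theta\in\mathcal R$ it tends to the rightward running orbit. In that case let $\Phi(\theta)$ be the value of $\Theta$ at the switch, regarded as a smooth real function on the interval $\mathcal R$. There is a point $\theta^*\in\mathcal R$, at distance at least $c$ from the ends, such that}
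\begin{align}
|\Phi'(\theta)|&\ge c\,|\theta-\theta^*|/\epsilon &&\text{on }\mathcal R,\label{expand}\\
|\Phi(\theta)-\Phi(\theta^*)|&\le C|\theta-\theta^*|^2/\epsilon &&\text{for }|\theta-\theta^*|<c.\label{fold}
\end{align}

{\it Proof.} (i) {\it Turning points.} For $z\in(-m,m)$ consider the orbit that turns at $(z,0)$. Let $w_+(x;z)$ and $w_-(x;z)$ be its speeds after and before the turn. The energies $E_\pm=w_\pm^2/2$ vanish at $x=z$ and satisfy
\begin{equation}
E_\pm'=f\mp\epsilon gw_\pm,\qquad
\partial_zE_\pm=-f(z)\exp\Big(\mp\epsilon\int_z^x\frac{g}{w_\pm}\Big).
\label{liou}
\end{equation}
The second relation is Liouville's formula for the area spanned by the flow vector and the variation of the orbit. The first gives $E_+\le U(z)-U(x)\le E_-$.

Define $z_0\in(-m,m)$ by $U(z_0)=U(s)$. Orbits do not cross, so $w_\pm$ is positive on $(z,s]$ exactly when $z$ lies in an interval $(-m,z_\pm)$. We have $z_+<z_0<z_-$. The work of friction between $z_+$ and $s$ is of order $\epsilon$, so $c\epsilon\le z_0-z_+\le C\epsilon$. For $z>z_+$ the particle stops before $s$ with energy below $U(s)$ and is captured. For $z=z_+$ it tends to the saddle.

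For $z<z_+$ it runs away. Indeed, fix $0<\beta\le a/2$ such that $U(s)-U(x)\ge4\beta(x-s)$ for $x\ge s+m$. The speed cannot vanish on $(s,s+2m)$, where $f>0$. Until $w_+$ reaches $\beta/\epsilon$ we have $(E_++U)'\ge-2\beta$. Afterwards $E_+\ge\beta^2/2\epsilon^2-2$, since $E_+'\ge\cos x$ whenever $w_+\le\beta/\epsilon$. As also $w_+<r$,
\begin{equation}
c\min(x-s,\epsilon^{-2})\le w_+^2\le C\epsilon^{-2}\qquad(x\ge s+m).
\label{speed}
\end{equation}

For $z<z_-$ the speed $w_-$ grows without bound and meets $r_-$. At a meeting $(E_--r_-^2/2)'=a+b>0$, so the meeting point $X(z)$ is unique. It is the position at the switch. Before the meeting $E_-'\le C$ and $E_-\ge U(z)-U(x)$, so $X$ is of order $\epsilon^{-2}$. By Eq.~(\ref{liou}),
\begin{equation}
X'(z)=\frac{f(z)}{a+b}\exp\Big(\epsilon\int_z^X\frac{g}{w_-}\Big)\ge\frac{f(z)}{a+b}.
\label{X}
\end{equation}
Conversely, an incoming particle turns at such a point $z$ (mod $2\pi$), unless it lies on the single orbit that tends to a saddle without turning. Thus $z\in(-m,z_-)$ parametrizes all phases but one, and $|d\theta/dX|=\Omega_-/r_-=1+o(1)$. Let $\mathcal R$ and $\mathcal W$ be the images of $(-m,z_+)$ and $(z_+,z_-)$. The bounds on their lengths follow from Eq.~(\ref{X}).

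For $z<z_+$, comparison with the frictionless motion gives
\[
\int_z^X\frac{dx}{w_-}\le C\big(|\ln(z+m)|+|\ln\epsilon|+1/\epsilon\big).
\]
The three terms come from the saddle $-m$, the saddle $s$ and the long deceleration. Since $f(z)\le z+m$, it follows that for small $\epsilon$
\begin{equation}
X'(z)+|\partial_zE_\pm(x;z)|\le C\sqrt{z+m}\qquad(z<z_+,\ x\le X).
\label{Xup}
\end{equation}

(ii) {\it The time delay.} Fix a section $x_1>z$, equal to $m$ or to $-\pi/2$. Put $e_\pm=E_\pm(x_1;z)$, and let $t_1(z)$ be the time spent to the left of $x_1$. By Eq.~(\ref{phase}), $\Phi={\rm const}-\Omega S(z)$, where
\[
S=t_1+S_+(e_+)+S_-(e_-),\qquad
S_+=\int_{x_1}^\infty\Big(\frac1{w_+}-\frac1r\Big)dx,\qquad S_-=\int_{x_1}^X\frac{dx}{w_-}.
\]
Changing the section adds a constant to $S$. With $J_\pm=\exp(\mp\epsilon\int_{x_1}^xg/w_\pm)$,
\begin{equation}
S_+'=-\int_{x_1}^\infty\frac{J_+}{w_+^3}dx,\qquad
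S_-'=-\int_{x_1}^X\frac{J_-}{w_-^3}dx-\frac{J_-(X)}{(a+b)r_-(X)} .
\label{S1}
\end{equation}

Let $z$ stay a fixed distance below both $z_0$ and $x_1$, and put $d=1+x-x_1$. By Eq.~(\ref{speed}) and the energy inequalities,
\[
w_+^2\ge c\min(d,\epsilon^{-2}),\qquad J_+\le e^{-c\epsilon^2(d-1)},\qquad w_-^2\ge cd,\qquad J_-\le C
\]
on the ranges of integration. The integrands in Eq.~(\ref{S1}) are therefore at most $C(d^{-3/2}+\epsilon^3e^{-c\epsilon^2d})$, and the second term has integral $O(\epsilon)$. In particular $S_\pm'$ are bounded.

Next, $\partial_eJ_\pm=\pm\epsilon J_\pm\int_{x_1}^xgJ_\pm w_\pm^{-3}=O(\epsilon)J_\pm$. Also $dX/de_-$ is bounded, and $1/r_-$ and $r_-'$ are $O(\epsilon)$, so all boundary terms are $O(\epsilon)$. Hence $S_\pm''=3\int J_\pm^2w_\pm^{-5}dx+O(\epsilon)$.

Take $x_1=m$. On compact subsets of $(-m,z_0)$ the functions $t_1,e_\pm$ are smooth in $(z,\epsilon)$. By dominated convergence, $S'$ and $S''$ converge there uniformly, as $\epsilon\to0$, to the derivatives of the frictionless delay. In terms of $h=U(z)$ this delay is
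\begin{equation}
S_0=\sqrt2\int_z^m\frac{dx}{\sqrt{h-U}}
+\sqrt2\int_m^\infty\Big(\frac1{\sqrt{h-U}}-\frac1{\sqrt{U(-m)-U}}\Big)dx .
\label{S0}
\end{equation}

(iii) {\it Convexity.} We claim that $d^2S_0/dh^2>0$. This is clear for the second integral. For the first, continue $U$ to the region $y>0$, $|x|<\xi(y)$ of the plane $x+iy$, where $\xi(y)=\arccos(-ay/\sinh y)$. In this region
\[
{\rm Im}\,(h-U)=\cos x\sinh y+ay>0,
\]
so $(h-U)^{-1/2}$ is analytic. It decays exponentially as $y\to\infty$.

On the two sides of the region $U(\mp\xi+iy)=\pm A(y)$, with $A=\sin\xi\cosh y+a\xi$. Since $\xi'\le0$,
\[
A'=a\xi'(1-y\coth y)+\sin\xi\sinh y>0,
\]
and so $A(y)\ge A(0)=U(-m)>|h|$. Apply Cauchy's theorem and take the real part. The segment $(-m,z)$ drops out, and
\[
\int_z^m\frac{dx}{\sqrt{h-U}}=\int_0^\infty\Big(\frac1{\sqrt{A(y)-h}}+\frac{|\xi'(y)|}{\sqrt{A(y)+h}}\Big)dy .
\]
Both terms are convex in $h$, which proves the claim.

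(iv) {\it The two ends.} Near $z_0$ take $x_1=m$. There $t_1'$ is bounded, $e_\pm'\le-c$ and $S_-'<0$. Hence $S'\ge-C+c\int_m^sJ_+w_+^{-3}dx$. By Fatou's lemma the integral tends to infinity as $z\to z_0$ and $\epsilon\to0$ with $z<z_+$, because $\int_m^s[U(s)-U]^{-3/2}dx=\infty$. Thus there is a fixed $\sigma>0$ such that $S'\ge1$ on $[z_0-\sigma,z_+)$ for all small $\epsilon$.

Near $-m$ take $x_1=-\pi/2$, so that $f'\ge c$ on $[-m,x_1]$. Follow each branch away from the turning point, reversing time on the incoming one. The variation $y=\partial x/\partial z$ satisfies
\[
\ddot y\pm\epsilon g\dot y=(f'\mp\epsilon g'\dot x)y,\qquad y(0)=1,\quad\dot y(0)=0 .
\]
The coefficient on the right is positive for small $\epsilon$, so $y\ge1$. The arrival time at $x_1$ has derivative $-y/w_\pm$, and hence $t_1'\le-c$. The other terms of $S'$ are $O(\sqrt{z+m})$ by Eq.~(\ref{Xup}). After decreasing $\sigma$ we have $S'\le-c$ on $(-m,-m+\sigma]$.

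On the remaining interval $[-m+\sigma,z_0-\sigma]$, steps (ii) and (iii) give $c\le d^2S/dh^2\le C$. So $S'$ has exactly one zero $z^*$, at distance at least $c$ from the ends of this interval. Moreover $|S'|\le C|z-z^*|$ on this interval, and $|S'|\ge c|z-z^*|$ on all of $(-m,z_+)$. By Eqs.~(\ref{X}) and (\ref{Xup}), $|d\theta/dz|$ is bounded above on $(-m,z_+)$ and bounded below on the middle interval. Since $\Omega$ is of order $1/\epsilon$, Eqs.~(\ref{expand}) and (\ref{fold}) follow. $\square$

\subsection{The steady state at low temperature}

We now assume the hypotheses of Theorem 2. We first fix a small $\epsilon$, then a large $\tau$, and finally let $T$ be small.

The subscripts $+$ and $-$ now refer to the half periods with forces $a$ and $-b$. These have rest states $o_\pm$ and running phases $\Theta_\pm$, which increase at the rates $\Omega_\pm>0$. Lemma 2 and its mirror image provide $\mathcal W_\pm,\mathcal R_\pm,\Phi_\pm,\theta_\pm^*$ for the reversal that ends the half period $\pm$.

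The state $o_-=(\arccos b,0)$ is a turning point for the force $a$, and $U(\arccos b)-U(s)=\Lambda(a,b)>0$. For small $\epsilon$ we thus have $\arccos b<z_+$, so $o_-$ lies in the basin of the rightward running orbit. Likewise $o_+$ lies in the basin of the leftward one. Put
\[
\ell_+=\Theta_+(o_-),\qquad\ell_-=\Theta_-(o_+),\qquad\alpha_\pm=\Omega_\pm\tau/2\pmod{2\pi}.
\]

{\it Choice of the period.} We call $\tau$ admissible if the following two conditions hold.
\begin{itemize}
\item[(a)] The phase $\ell_++\alpha_+$ lies in the open middle third of $\mathcal W_+$.
\item[(b)] The phase $\ell_-+\alpha_-$ lies in $\mathcal R_-$, farther than $c_0$ from its ends and from $\theta_-^*$. The phase $\Phi_+(\theta_+^*)+\alpha_-$ is also farther than $c_0$ from $\theta_-^*$.
\end{itemize}
Here $c_0>0$ is independent of $\epsilon$ and satisfies $9c_0\le|\mathcal R_-|$. Condition (b) then holds on an arc of values of $\alpha_-$ of length at least $c_0$.

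Start from a period that satisfies (a). Adding $4\pi/\Omega_+$ to it preserves $\alpha_+$ and rotates $\alpha_-$ by $2\pi\Omega_-/\Omega_+$. As $\epsilon\to0$, the ratio $\Omega_-/\Omega_+$ either tends to the irrational number $b/a$ or, by Eq.~(\ref{split}), tends to $1$ without being equal to $1$. For small $\epsilon$ it is therefore irrational or has a denominator larger than $2\pi/c_0$. The rotation then visits the arc infinitely often, so the admissible periods form an unbounded open set. This is the only place where the asymmetry is used.

{\it Fluctuation paths.} Replace the noise in Eq.~(\ref{lang}) by a force $u(t)$, and assign to the resulting path the action $I=\int u^2dt/(4\epsilon g)$. We use the Freidlin--Wentzell estimates \cite{fw,dz} in the following form. On a fixed time interval, for initial points $Z$ in a compact set, an open set $\mathcal O$ of paths and a closed set $\mathcal C$ of paths,
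\begin{align*}
\liminf_{T\to0}T\ln\inf_Z{\rm Prob}_Z(\mathcal O)&\ge-\sup_Z\inf_{\mathcal O}I,\\
\limsup_{T\to0}T\ln\sup_Z{\rm Prob}_Z(\mathcal C)&\le-\inf_Z\inf_{\mathcal C}I.
\end{align*}
The inner infima are over paths from $Z$. These estimates allow degenerate noise. Their Lipschitz hypothesis is met in the variables $(x,P-\int F\,dt,t)$.

Suppose that a half period starts in a fixed compact subset of a basin and that $\int u^2dt\le1/\tau$. As $\tau\to\infty$, the integral of $|u|$ over any interval of fixed length tends to zero. By Gronwall's inequality on successive such intervals, the path stays in a compact subset of the basin, and after a bounded time it remains in any prescribed neighbourhood of the attractor.

In a running basin $\dot\Theta=\Omega+u\,\partial_v\Theta$. Equation (\ref{resp}) then has two consequences. First, the force shifts the final phase by at most
\begin{equation}
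\frac C\epsilon\Big(\tau\int u^2dt\Big)^{1/2}+o(1).
\label{shift}
\end{equation}
Second, put
\[
\delta=\epsilon^{5/4}.
\]
By the intermediate value theorem, any shift in $[-2\delta,2\delta]$ can be produced by a constant force $|u|\le C\epsilon\delta/\tau$ acting during the last $\tau/4$ of the half period. Its action is at most $C\epsilon^{7/2}/\tau$.

{\it Leaving the cycle.} Choose a small closed disc $B$ around $o_-$, inside the rightward running basin, on which $|\Theta_+-\ell_+|<|\mathcal W_+|/12$. Consider paths over one period that start in $B$ and have $\int u^2dt\le c_1\epsilon^4/\tau$. Take $c_1$ so small that the first term of (\ref{shift}) is less than $|\mathcal W_+|/12$.

By (a), at time $\tau/2$ these paths are within $o(1)$ of a fixed closed subarc of $\mathcal W_+$ on the running orbit. They are therefore captured, and for large $\tau$ they end in the interior of a translate $B+2\pi N$. The integer $N$ is the same for all of them, because the set of initial points and forces is connected. Their displacements $\Delta_\pm$ in the two half periods and their velocities satisfy
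\begin{equation}
\Big|\Delta_+-\frac{a\tau}{2\epsilon}\Big|<C\epsilon\tau,\qquad|\Delta_-|<\epsilon\tau,\qquad
\Big|\int_0^\tau v^2dt-\frac{a^2\tau}{2\epsilon^2}\Big|<C\tau .
\label{reg}
\end{equation}
Call a period {\it regular} if it starts in $B$, ends in the interior of $B+2\pi N$ and satisfies Eq.~(\ref{reg}). The irregular paths from $B$ form a closed set on which $I\ge c_1\epsilon^3/8\tau$. Hence, for small $T$,
\begin{equation}
\sup_{Z\in B}{\rm Prob}_Z(\text{irregular period})\le q:=\exp(-c\epsilon^3/\tau T).
\label{q}
\end{equation}

{\it Returning to the cycle.} Let $K=\{|v|\le R\}$, where $R$ may depend on $\epsilon$.

\medskip
\noindent{\bf Lemma 3.} {\it There is an absolute constant $n_0$ such that, for every large admissible $\tau$, any point of $K$ can be steered into the interior of $B$ in $n_0$ periods with action at most $C\epsilon^{7/2}/\tau$.}

\medskip
{\it Proof.} We first treat a reduced problem. Its states are $o_+$, $o_-$ and the pairs $(\pm,\theta)$, where $\theta$ is the phase at which a run would end if $u=0$. In each run we may shift $\theta$ by less than $\delta$. The transitions are
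\[
(\pm,\theta)\to\begin{cases}o_\mp,&\theta\in\mathcal W_\pm,\\
(\mp,\Phi_\pm(\theta)+\alpha_\mp),&\theta\in\mathcal R_\pm,\end{cases}
\qquad o_+\to(-,\ell_-+\alpha_-).
\]
We show that $o_-$ can be reached from $o_+$ and from every $(+,\theta)$ in a bounded number of steps.

An open arc that misses $\mathcal W_\pm$ lies in $\mathcal R_\pm$. If its length is $L$, at least half of it is on one side of $\theta_\pm^*$. By Eq.~(\ref{expand}) its image contains an open arc of length $cL^2/\epsilon$, or is the whole circle.

Suppose that $\theta$ is at distance at least $\epsilon^{2/3}$ from $\theta_\pm^*$. The arc $(\theta-\delta,\theta+\delta)$ either meets $\mathcal W_\pm$ or has an image of length at least $c\epsilon^{2/3}\delta/\epsilon=c\epsilon^{11/12}$. As long as no window is met, the following images have lengths at least $c\epsilon^{5/6}$, $c\epsilon^{2/3}$ and $c\epsilon^{1/3}$, and the next is the whole circle. So a single shift leads to a capture.

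If instead the state is $(+,\theta)$ with $|\theta-\theta_+^*|<\epsilon^{2/3}$, make no shift. By Eq.~(\ref{fold}) the next phase is $\Phi_+(\theta_+^*)+\alpha_-+O(\epsilon^{1/3})$. By (b), the previous case applies to it.

We have now reached $o_-$ or $o_+$. From $o_+$, condition (b) shows that the arc of radius $\delta$ about $\ell_-+\alpha_-$ lies in $\mathcal R_-$ and has an image of length at least $c\epsilon^{1/4}$. If this image meets $\mathcal W_+$, we reach $o_-$. Otherwise its own image is the whole circle and so contains $\mathcal R_-$. The image of $\mathcal R_-$ is again the whole circle, which meets $\mathcal W_+$. This solves the reduced problem.

In the actual system we must first avoid a long stay near the saddle. Write its local stable manifold as $v=\psi(x)$ and put $y=v-\psi(x)$. Then
\[
\dot y=-(\psi'+\epsilon g)y+u .
\]
At the saddle the coefficient of $y$ equals the unstable eigenvalue, so it is positive in a small box $|x-s|\le\sigma_1$, $|y|\le\sigma_2$. For $\sigma_2\ll\sigma_1$ paths can leave the box only through the faces $|y|=\sigma_2$. If the box is small, unforced orbits from these faces follow the unstable branches, so by Lemma 1 the faces lie in the basins of the attractors.

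By compactness, every unforced orbit from $K$ enters the box or a small neighbourhood of an attractor within a bounded time. In the box apply $u=\pm1/\tau$, with the sign of $y$ (either sign if $y=0$). The path leaves within a time $C_\epsilon\ln\tau$, and the action is at most $C_\epsilon\tau^{-2}\ln\tau$, which is negligible. Thus, well before the time $\tau/4$, the path is in a fixed compact subset of one of the basins.

Suppose now that the lemma fails along a sequence of admissible $\tau\to\infty$ and of initial points. Pass to a subsequence along which the basin is the same and along which $\alpha_\pm$ and the final phase of the first run, if there is one, converge. The limits satisfy (b) with weak inequalities, which is all that was used above. Take a solution of the reduced problem for these limits.

At each reversal of that solution the state lies in an open basin, where the new phase is continuous. The actual system can therefore follow it, with shifts that differ from the reduced ones by $o(1)$. Each of the boundedly many shifts costs at most $C\epsilon^{7/2}/\tau$, and the path ends a period in the interior of $B$. With $u=0$ it returns there after every further period. This is a contradiction. $\square$

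\medskip
Let $Z_n$ be the state on the cylinder at time $n\tau$. Lemma 3 gives, for small $T$,
\begin{equation}
\inf_{Z\in K}{\rm Prob}_Z(Z_{n_0}\in B)\ge p:=\exp(-C\epsilon^{7/2}/\tau T).
\label{p}
\end{equation}
Since $\epsilon^{7/2}\ll\epsilon^3$, we may assume that $\epsilon$ was chosen so small that $p\ge q^{1/20}$.

{\it The stationary weight of the cycle.} Let $\mathcal L$ be the generator and $H=e^{v^2/4T}$. For $T\le1$,
\[
\frac{\mathcal LH}{H}=\frac{v(\cos x+F)}{2T}-\frac{\epsilon gv^2}{4T}+\frac{\epsilon g}2\le-1
\qquad\text{if }|v|\ge R_0(\epsilon).
\]
In the steady state the mean of $H$ is therefore at most $C_\epsilon T^{-1}e^{R_0^2/4T}$ at all times. It follows that all moments of $v$ are bounded uniformly in $T\le1$. It also follows that ${\rm Prob}(Z_0\notin K)\le e^{-1/T}$ if $R$ is large.

By stationarity and Eqs.~(\ref{q}) and (\ref{p}),
\[
p\,{\rm Prob}(Z_0\in K\setminus B)\le{\rm Prob}(Z_0\notin B,Z_{n_0}\in B)
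={\rm Prob}(Z_0\in B,Z_{n_0}\notin B)\le n_0q .
\]
Hence, in the steady state and for small $T$,
\begin{equation}
{\rm Prob}(\text{irregular period})\le q+n_0q/p+e^{-1/T}\le q^{1/2}.
\label{irr}
\end{equation}

Divide the line into cells of length $2\pi$ centred on the translates of $o_-$. Let $N+Y_n$ be the number of cells advanced in the $n$th period. Then $Y_n=0$ in a regular period, and the moments of $Y_n$ are bounded as $T\to0$. By the Cauchy--Schwarz inequality, $\bar v=2\pi N/\tau+O(q^{1/4})$. Together with Eq.~(\ref{reg}), this proves Eq.~(\ref{cur}).

\subsection{The steady-state dispersion}

To bound $D$ we need the rate at which correlations decay. We use two published results.

The first is the lower bound of Delarue and Menozzi \cite{dm}. Consider a system in $(x,P)$ with Lipschitz drift and $\partial\dot x/\partial P=1$. Let the noise act on $P$ with a Lipschitz coefficient lying between two positive constants. Then the transition density from $Z$ to $Z'$ in unit time is at least $C_*^{-1}\exp(-C_*|Z'-\vartheta(Z)|^2)$. Here $\vartheta$ is the noiseless flow over unit time, and $C_*$ depends only on the stated bounds.

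The second is Harris' theorem in the form of Ref.~\cite{hm}. Suppose that a Markov kernel $\Pi$ and a function $V\ge0$ satisfy $\Pi V\le V/2+C_1$. Suppose also that $\Pi(Z,\cdot)\ge\alpha\nu$ on $\{V\le R^2\}$, where $R^2>4C_1$ and $\nu$ is a probability measure. Then the total variation distance of $\Pi^n(Z,\cdot)$ from the stationary law is at most $C_2[1+V(Z)]e^{-\alpha n/C_2}$, where $C_2$ depends only on $C_1$ and $R$.

A noiseless path from $B$ approaches $o_-$ exponentially during the second half period. For large $\tau$ and small $T$, the noisy path is therefore within $1/\tau$ of $o_-$ at time $\tau-1$ with probability at least $1/2$.

In the last unit of time use the variable $(Z-o_-)/\sqrt T$, in the coordinates $(x,P)$. Its drift vanishes at the origin, and it satisfies the hypotheses of the first result with bounds independent of $T\le1$. Let $\nu$ be the uniform distribution on the disc of radius $\sqrt T$ about $o_-$. From any point of $B$, the law after one period is then at least
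\[
C_\epsilon^{-1}\exp(-C_\epsilon/\tau^2T)\,\nu\ge p\,\nu
\]
for large $\tau$ and small $T$. By Eq.~(\ref{p}), the kernel for $n_0+1$ periods is at least $p^2\nu$ on $K$.

Since $\mathcal Lv^2\le-\epsilon(1-\lambda)v^2+C_\epsilon$, the second result applies with $V=v^2$, $\alpha=p^2$ and $R$ large. The mixing coefficient of the stationary chain $Z_n$ at lag $n$ is thus at most $C_\epsilon\exp(-p^2n/C_\epsilon)$.

Davydov's inequality \cite{dav} bounds a covariance by a constant times the product of the two $L^4$ norms and the square root of the mixing coefficient. By Eq.~(\ref{irr}) and the moment bounds, $\|Y_0\|_4^2=O(q^{1/8})$. Therefore, as $T\to0$,
\[
D=\frac{2\pi^2}{\tau}\sum_{n=-\infty}^\infty{\rm Cov}(Y_0,Y_n)=O(q^{1/8}p^{-2})=O(q^{1/40}).
\]
This proves Eq.~(\ref{dif}). In particular the P\'eclet number over one well, $2\pi\bar v/D$, grows at least exponentially in $1/T$.

\subsection{The efficiencies}

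By Eq.~(\ref{irr}) and the moment bounds, the contribution of irregular periods to the averages vanishes as $T\to0$. For small $T$, Eq.~(\ref{reg}) then gives
\[
\bar v=\frac a{2\epsilon}[1+O(\epsilon^2)],\qquad
\langle v^2\rangle=\frac{a^2}{2\epsilon^2}[1+O(\epsilon^2)],\qquad
\langle(F+F_L)v\rangle=\frac{F_0a}{2\epsilon}[1+O(\epsilon^2)].
\]
These relations imply Eq.~(\ref{eff}) and complete the proof of Theorem 2.

The limiting thermodynamic efficiency is $F_L/F_0=(b-a)/(b+a)$. To make it large, take $b$ close to $1$. For every $a\in(0,1)$ we have $\Lambda(1,a)>\pi/2-1>0$. The function $\Lambda(a,1)$ increases with $a$. It vanishes at $a_*=-\cos s_*\approx0.2172$, where $s_*\approx4.4934$ is the first positive root of $\tan s=s$. Pairs with irrational $b/a$ are dense, so the model reaches efficiencies arbitrarily close to
\begin{equation}
\frac{1-a_*}{1+a_*}\approx0.643 .
\end{equation}

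Under a load the two running speeds already differ at leading order, so this statement holds for uniform friction as well. In that case it is a proof of absolute negative mobility, an effect found numerically for a sinusoidal drive in Ref.~\cite{anm}.

\section{Discussion and conclusion}

Saikia and Mahato observed that the running parts of the motion add almost nothing to the net displacement \cite{source}. Equation (\ref{split}) agrees with this, since the two running speeds differ only at order $\gamma_0^3$. At low temperature, however, this difference accumulates into a phase, and the phase decides at which reversal the particle is captured. A weaker asymmetry may require a longer period and a lower temperature, but it does not reduce the current that can be reached.

The results are asymptotic, and we have not computed how small $\gamma_0$ and $T$ must be. The period has to be tuned, and retuned when the load is changed. The estimate (\ref{q}) is useful only for $\tau T\ll\gamma_0^3$, when the thermal spread of the phase during a run is smaller than the capture window. Theorem 2 therefore does not describe the simulations of Ref.~\cite{source} at $T=0.4$. For $F_0\le2/\sqrt{\pi^2+4}$ we have only the upper bound. Optimality is claimed for the current alone, and the two efficiencies might be exceeded by other modes of motion.

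In conclusion, any nonzero frictional asymmetry allows a weakly damped particle in a symmetric potential to act, in its thermal steady state, as an ideal half-wave rectifier of either polarity. Its current $F_0/2\gamma_0$ is asymptotically the largest that the model permits, and it is carried with exponentially small diffusion.

\end{document}
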